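# Optimal Space Advantage of a Clifford Streaming Algorithm, with Break-even on Noisy Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum streaming algorithms can use provably less memory than classical ones, but for Hidden Matching this has been estimated to require about $5\times10^4$ physical qubits and over $10^{14}$ Toffoli gates. In this work, we study a decision problem whose stream is a Clifford circuit followed by a Pauli measurement with a deterministic outcome. It is solved exactly with $n$ qubits. We prove that any classical algorithm with success probability $2/3$ needs $n^2/2-O(n)$ bits, which is optimal and twice the limit of the known graph-state separations. On bivariate bicycle codes, the estimated break-even point falls to 11,520 physical qubits and $2.3\times10^6$ two-qubit gates, with no magic states. We also give a finite-size bound for short streams that removes the need for fault tolerance. It breaks even with 25 qubits and 150 two-qubit gates, and at depolarizing rate $10^{-3}$ it separates 56 qubits from 509 bits.

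## Introduction

A streaming algorithm sees each item of its input once and keeps only a small summary. Because the size of a classical summary can be bounded from below, this model admits quantum advantages that rest on no complexity assumption. Exponential advantages are known for communication-based problems [1, 2], for directed cuts [3] and for learning tasks [4].

Niroula et al. [5] ran a streaming algorithm for Hidden Matching (HM) on trapped ions and asked how large a machine must be before its physical qubits are fewer than the bits of every classical algorithm. They concluded that HM needs fault tolerance. Their first tabulated instance past break-even uses $5.31\times10^4$ physical qubits and $8.68\times10^{14}$ Toffoli gates.

Two recent works show that Clifford gates alone give a quadratic advantage. Anselm et al. [6] prove an $n$ versus $\Omega(n^2)$ separation for a search version of HM with quadratic labels, and propose near-term experiments. Gavinsky [7] proves such a separation for a decision version. His moment estimate yields at most $n^2/800$ bits, so it certifies no advantage below 800 noiseless qubits. Both problems involve a single graph state, and $n^2/4+O(n)$ bits solve them (Appendix A). Earlier, Karanjai, Wallman and Bartlett [8] obtained about $n^2/2$ bits for simulators of stabilizer circuits that support intermediate measurements and never produce an impossible outcome. Their argument does not cover a bounded-error answer to one question.

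In this work, we determine the largest space advantage that a streamed Clifford circuit can give. Predicting one deterministic bit with probability $2/3$ takes $n^2/2-O(n)$ bits, essentially the cost of storing the whole stabilizer state. We then prove a finite-size bound for Gavinsky's single-graph instances, and evaluate both bounds under the break-even criterion of Ref. [5].

The advantage we obtain is quadratic, so HM still wins on sufficiently large machines. What improves is the size of the smallest machine that shows an advantage. We report no experiment or simulation, and our tables evaluate the formulas derived below.

## Optimal Quantum Space Advantage for the Stabilizer Sign Problem

An instance of the Stabilizer Sign (SS) problem is a stream of one-qubit Clifford gates and CZ gates on $n$ qubits, followed by the letters of a Pauli string $P\in\{I,X,Y,Z\}^n$. The gates turn $|0^n\rangle$ into a state $|\psi\rangle$, and we are promised that $P|\psi\rangle=\pm|\psi\rangle$. The task is to output the sign.

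The quantum algorithm applies each gate as it arrives. It then measures each qubit in the basis named by its letter, skipping the letters $I$, and multiplies the outcomes. It is exact and stores $n$ qubits and one bit.

SS contains a compressed form of HM [6, 7]. Take a graph on $n$ vertices with adjacency matrix $B$ and vertex labels $\ell_i\in\{0,1\}$, and let
$$f(x)=\sum_i \ell_ix_i+\sum_{i<j}B_{ij}x_ix_j \pmod 2.$$
After a layer of Hadamards, one $Z$ per nonzero label and one CZ per edge prepare $|f\rangle=2^{-n/2}\sum_x(-1)^{f(x)}|x\rangle$. For $b=Ba$,
$$f(x)+f(x+a)=b\cdot x+f(a),\qquad X^aZ^b|f\rangle=(-1)^{f(a)}|f\rangle. \tag{1}$$
This is HM on $2^n$ vertices, with vertex labels $f(x)$, matching $\{x,x+a\}$ and edge labels $b\cdot x$. One CZ updates a quarter of all the labels, and one Pauli measurement tests the whole matching. We call these *single-graph instances*.

Our main result concerns longer streams. For $n\ge12$, a classical algorithm that solves SS with probability $2/3$ must store
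$$c\ \ge\ \tfrac12(n-10)(n-11)-1 \tag{2}$$
bits, already on streams of $\lceil n/2\rceil+4$ rounds with at most $n(n-1)$ CZ gates each (Corollary 1). Conversely, $n(n+7)/2+2$ bits suffice on every stream. The classical space complexity is therefore $n^2/2\pm O(n)$. With a fixed number $T\geq 3$ of rounds, the bound is $(1-2/T)^2n^2/2-O(n)$.

The proof follows the Pauli expectation values of the state, conditioned on the classical memory. Each round changes basis at random and then applies a random graph. The basis change spreads the conditional density matrix over all its entries. A memory too small to hold the graph then loses the phase of most entries, so the Euclidean norm shrinks by a constant factor. This fails for a few large Pauli coefficients, which the algorithm can track individually. We remove them and show that the final query rarely meets them. Tracking a norm while discarding large coordinates is an idea from memory lower bounds for learning [9].

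## Space Advantage without Fault Tolerance

On noisy hardware the gate count matters most, which favors a single graph. For graphs with at most $m=\lfloor n(n-1)/4\rfloor$ edges, success probability $2/3$ requires
$$c\ \ge\ \frac{n^2}{4}-4.67\,n-\log_2\!\big(198(2n+1)\big) \tag{3}$$
classical bits (Corollary 2). The bound holds for any order of the edges, so they may arrive in at most $n$ parallel layers.

Suppose that each CZ suffers two-qubit depolarizing noise with probability $p$. Suppose also that each qubit suffers a Pauli fault with probability at most $p$ at preparation and again at readout, which includes its one-qubit gates. Appendix B shows that the uncorrected algorithm succeeds on every such instance with probability at least
$$\tfrac12+\tfrac12\left(1-\tfrac{16p}{15}\right)^{m}(1-2p)^{2n}. \tag{4}$$

**Table I. Break-even without error correction.** Expression (4) exceeds $2/3$ at the listed error rate.

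| Qubits | CZ gates (worst case) | Error rate $p$ | Classical lower bound (bits) |
|---|---|---|---|
| 25 | 150 | $4\times10^{-3}$ | 27 |
| 34 | 280 | $2.5\times10^{-3}$ | 117 |
| 56 | 770 | $10^{-3}$ | 509 |
| 98 | 2376 | $3.7\times10^{-4}$ | 1929 |

The 98-qubit Helios processor used in Ref. [5] has a reported two-qubit infidelity near $8\times10^{-4}$, or $2\times10^{-3}$ when memory errors are included [10, 11]. Read as average infidelities of depolarizing channels, these correspond to the third and second rows. Every row uses fewer two-qubit gates than the 3513 in the longest circuit of Ref. [5]. Our model omits leakage and time spent waiting for the network, so an experiment would have to measure the success probability directly. The classical bound is independent of the noise model.

## Prospects for a Fault-tolerant Advantage without Magic States

With error correction, long streams are affordable and Eq. (2) applies. The algorithm has only Clifford gates, so it needs no magic-state factory. Table II uses the two-gross architecture [12] with the module size and physical error rate $10^{-4}$ of Ref. [5]. As in that work, control and decoding memory are not counted. Appendix C gives the details.

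**Table II. Fault-tolerant resource estimates.**

| Problem | Logical qubits | Physical qubits | Gates | Classical lower bound (bits) |
|---|---|---|---|---|
| HM, $10^{12}$ vertices [5] | 581 | $5.31\times10^4$ | $8.68\times10^{14}$ Toffoli | $1.25\times10^5$ |
| SS, single graph | 307 | 21,504 | $2.3\times10^4$ CZ | 22,112 |
| SS, 86 rounds | 164 | 11,520 | $2.3\times10^6$ CZ | 11,780 |
| SS, 383 rounds | 758 | 52,992 | $2.2\times10^8$ CZ | 279,377 |

The third row breaks even with under a quarter of the physical qubits of the first, and with eight orders of magnitude fewer gates. The last row uses about the same number of physical qubits as the first and more than doubles the certified classical memory.

*Note:* Unconditional memory advantages have been studied experimentally for sampling scores [13, 14], including a separation of 12 qubits from 62 bits [13]. SS instead has one correct output bit, which a verifier holding the stream computes in polynomial time [15].

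## Appendix A: Classical Streaming Algorithms for the Stabilizer Sign Problem

A $c$-bit algorithm has at most $2^c$ memory states between updates. Its transitions are arbitrary and may depend on the position in the stream and on a free random string. Its *bias* is $\beta$ if it succeeds with probability $(1+\beta)/2$. We pad streams with identity updates, so that their length reveals nothing. Logarithms are in base two, and $N=2^n$.

**Lemma 1.** *SS can be solved exactly with $n(n+7)/2+2$ bits. Single-graph instances can be solved exactly with $n^2/4+O(n)$ bits.*

*Proof.* There are $\prod_{j=1}^n2(2^j+1)<2^{n(n+3)/2+2}$ stabilizer states [15]. Store the index of the current state, and use $2n$ more bits for the query.

For a single graph, split the vertices into two halves. Store the labels, the query and the edges inside each half. Write $a=a_1+a_2$ accordingly. Since $a_1\cdot Ba_1=0$, we have $f(a)=f(a_1)+f(a_2)+a_1\cdot b$, and all three terms are known. ∎

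The same memory solves the quadratic search problem of Ref. [6], which asks for some $x$ and the value $f(x)+f(x+a)$: take $x=a_1$.

### 1. Optimal Classical Lower Bound

We first fix notation. A Hermitian operator is written $W=N^{-1}\sum_Pw(P)P$, with $w(P)=\operatorname{Tr}(PW)$. Norms of $w$ are unnormalized vector norms. Conjugation by a Clifford unitary $g$ permutes the entries of $w$ up to sign, and we denote the result by $g\cdot w$.

Let $\chi(P,Q)$ be $+1$ if $P,Q$ commute and $-1$ otherwise. Then $\sum_A\chi(A,P)\chi(A,Q)=N^2\delta_{PQ}$. Expanding in Pauli strings gives, for Hermitian $W$,
$$\sum_P(\operatorname{Tr}PW)^2=N\operatorname{Tr}W^2,\qquad \sum_A\chi(A,P)\,AWA=N\operatorname{Tr}(PW)\,P. \tag{A1}$$
Also $\operatorname{Tr}(PWPW)=N^{-1}\sum_Q\chi(P,Q)w(Q)^2$, so
$$\sum_P(\operatorname{Tr}PWPW)^2=\|w\|_4^4. \tag{A2}$$

Let $\mathcal Q$ be the set of the $2^{n(n+1)/2}$ functions $f$ defined by labelled graphs. Let $D_f$ be the diagonal unitary with entries $(-1)^{f(x)}$.

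A *round* applies $g=D_fU$, where $f\in\mathcal Q$ is uniform and $U$ is chosen independently as follows. Draw a uniformly random maximal set $L$ of commuting Pauli strings. Take $U$ to be a fixed Clifford unitary mapping $L$ to $\{I,Z\}^n$ up to signs. Every stabilizer state is a graph state up to one-qubit Clifford gates [16], so $U$ needs at most $\binom n2$ CZ gates and $2n$ one-qubit gates. A round thus has at most $n(n-1)$ CZ gates and $3n$ others.

The hard distribution consists of $T$ independent rounds. The query is uniform among the $N-1$ nonidentity strings that stabilize the final state up to sign.

The first lemma says that $U$ spreads out any operator with no large Pauli coefficient. The term $\|w\|_4^4$ is familiar from the fourth moments of the Clifford group [17].

**Lemma 2.** *For $n\ge2$ and Hermitian $W$,*
$$\mathbb E_U\sum_{x,y}|\langle x|UWU^\dagger|y\rangle|^4\le N^{-4}\left(5\|w\|_2^4+N\|w\|_4^4\right).$$

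*Proof.* Put $\Pi_x=U^\dagger|x\rangle\langle x|U$. The summand is $\operatorname{Tr}(\Pi_xW\Pi_yW\Pi_xW\Pi_yW)$, and $\sum_x\Pi_x\otimes\Pi_x=N^{-1}\sum_{P\in L}P\otimes P$. The sum therefore equals
$$N^{-2}\sum_{P,Q\in L}F(P,Q),\qquad F(P,Q)=\operatorname{Tr}(PWQWPWQW).$$
The Clifford group is transitive on nonidentity strings and on ordered pairs of distinct commuting nonidentity strings. A string of the first kind therefore lies in $L$ with probability $p_1=1/(N+1)$, and a pair of the second kind with probability $p_2=2/((N+1)(N+2))$. Checking each case gives
$$\Pr[P,Q\in L]=p_2\frac{1+\chi(P,Q)}2+(p_1-p_2)(\delta_{PI}+\delta_{QI}+\delta_{PQ})+(1-3p_1+2p_2)\delta_{PI}\delta_{QI}.$$

Let $s=\operatorname{Tr}W^2=\|w\|_2^2/N$, so that $F(I,I)=\operatorname{Tr}W^4\le s^2$. Summing first over $P$ with (A1), and then using (A1) and (A2),
$$\sum_{P,Q}F(P,Q)=N\sum_Q(\operatorname{Tr}QW^2)^2=N^2\operatorname{Tr}W^4\le N^2s^2,$$
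$$\sum_{P,Q}\chi(P,Q)F(P,Q)=N\sum_Q(\operatorname{Tr}QWQW)^2=N\|w\|_4^4,$$
$$\sum_PF(P,I)=\sum_QF(I,Q)=Ns^2.$$
Expanding the four copies of $W$ in Pauli strings gives
$$\sum_PF(P,P)=N^{-1}\sum_{A,A'}\chi(A,A')w(A)^2w(A')^2\le Ns^2.$$
The coefficients satisfy $p_2/2\le N^{-2}$, $0\le p_1-p_2\le N^{-1}$ and $0\le1-3p_1+2p_2\le1$. Hence $\mathbb E\sum_{P,Q\in L}F(P,Q)\le5s^2+\|w\|_4^4/N$, which is the claim. ∎

The second lemma says that a memory too small for the graph loses most relative phases.

**Lemma 3.** *Let $k\ge1$ and $c\le k(k+1)/2-2$. Let $M$ be a function of a uniform $f\in\mathcal Q$ with at most $2^c$ values, and put $\kappa_M(x,y)=\mathbb E[(-1)^{f(x)+f(y)}\mid M]$. Then*
$$\mathbb E\sum_{x,y}\kappa_M(x,y)^4\le N^2\,2^{k+1-n}.$$

*Proof.* Draw $f,f'$ independently conditioned on $M$, and set $q=f+f'$. Since $|\kappa_M|\le1$,
$$N^{-2}\,\mathbb E\sum_{x,y}\kappa_M^4\le N^{-2}\,\mathbb E\sum_{x,y}\kappa_M^2=\mathbb E_q\Big(\mathbb E_x(-1)^{q(x)}\Big)^2.$$
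Let $R$ be the kernel of the adjacency matrix of $q$. By Eq. (1), the last square equals $2^{-n}\sum_{a\in R}(-1)^{q(a)}$. The function $q$ is linear on $R$, so the square is $2^{\dim R-n}$ if $q$ vanishes on $R$, and zero otherwise.

Let $E_j$ be the set of $q$ that vanish on $R$ and have $\dim R=j$. Each such $q$ is a quadratic form on $\mathbb F_2^n/R$, and there are at most $4\cdot2^{j(n-j)}$ subspaces of dimension $j$. Thus
$$|E_j|\le4\cdot2^{j(n-j)+(n-j)(n-j+1)/2}=4\cdot2^{-j(j+1)/2}|\mathcal Q|.$$
If $A_\mu$ denotes a nonempty fiber of $M$, then
$$\Pr[q\in E_j]\le\sum_\mu\frac{|A_\mu|}{|\mathcal Q|}\frac{|E_j|}{|A_\mu|}\le2^{k(k+1)/2-j(j+1)/2}.$$
The terms with $j\le k$ contribute at most $2^{k-n}$ in total. The term $j=k+i$ contributes at most $2^{-n}2^{-(i-1)(k+i/2)}$, and these sum to at most $2^{1-n}$. Finally, $2^k+2\le2^{k+1}$. ∎

**Theorem 1 (Classical Lower Bound for Stabilizer Sign).** *Let $n\ge2$, $k\ge1$, $K>0$ and $c\le k(k+1)/2-2$. Suppose that*
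$$\gamma:=\big[(5+K)\,2^{k+1-n}\big]^{1/4}<1.$$
*On the hard distribution with $T$ rounds, every $c$-bit algorithm has bias*
$$\beta\le\frac{\sqrt{N/(N-1)}}{(1-\gamma)\sqrt K}+\gamma^T\sqrt{N+1}.$$

*Proof.* Fix the random string so as to maximize the bias.

*One round.* Let $M$ be any function of $(U,f)$ with at most $2^c$ values. We claim that if $\|w\|_2\le\rho$ and $\|w\|_\infty\le\rho\sqrt{K/N}$, then
$$\sum_\mu\big\|\mathbb E[\mathbf 1_{M=\mu}\;g\cdot w]\big\|_2\le\gamma\rho. \tag{A3}$$
By the triangle inequality, the left side is at most $\mathbb E\,\|\mathbb E[g\cdot w\mid U,M]\|_2$. Write $W^U=UWU^\dagger$. The inner expectation is the coefficient vector of the matrix with entries $W^U_{xy}\,\kappa_M(x,y)$, where $\kappa_M$ is formed with $U$ fixed. Its squared norm is
$$N\sum_{x,y}|W^U_{xy}|^2\kappa_M(x,y)^2\le N\Big(\sum_{x,y}|W^U_{xy}|^4\Big)^{1/2}\Big(\sum_{x,y}\kappa_M(x,y)^4\Big)^{1/2}.$$
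Our hypotheses give $N\|w\|_4^4\le K\rho^4$. Take square roots and apply Hölder's inequality, then Lemma 2, and Lemma 3 for each $U$. The left side of (A3) is at most
$$\sqrt N\,\big[N^{-4}(5+K)\rho^4\big]^{1/4}\big[N^22^{k+1-n}\big]^{1/4}=\gamma\rho.$$

*Many rounds.* Let $M_t$ and $\psi_t$ be the memory and the quantum state after $t$ rounds. Define
$$w^t_\mu(P)=\mathbb E\big[\mathbf 1_{M_t=\mu}\langle\psi_t|P|\psi_t\rangle\big]\quad(P\ne I),\qquad w^t_\mu(I)=0.$$
Write $M_{t+1}=\delta_t(M_t,U,f)$. The next round is independent of the past, so
$$w^{t+1}_\nu=\sum_\mu\mathbb E\big[\mathbf 1_{\delta_t(\mu,U,f)=\nu}\;g\cdot w^t_\mu\big]. \tag{A4}$$
This linear map does not increase $\sum_\mu\|w_\mu\|_1$.

We maintain a decomposition $w^t_\mu=u^t_\mu+v^t_\mu$, starting from $u^0=w^0$ and $v^0=0$. Before each round, move from $u^t_\mu$ to $v^t_\mu$ all entries of magnitude above $\tau=\|u^t_\mu\|_2\sqrt{K/N}$. For $u^t_\mu\neq0$, their $\ell_1$ norm is at most $\|u^t_\mu\|_2^2/\tau=\sqrt{N/K}\,\|u^t_\mu\|_2$. Then apply (A4) to the two parts separately.

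What remains of $u^t_\mu$ satisfies the hypotheses of (A3) with $\rho=\|u^t_\mu\|_2$. Initially $\sum_\mu\|u^0_\mu\|_2=\sqrt{N-1}$, so induction gives
$$\sum_\mu\|u^t_\mu\|_2\le\gamma^t\sqrt{N-1},\qquad\sum_\mu\|v^t_\mu\|_1\le\sqrt{\frac NK}\,\frac{\sqrt{N-1}}{1-\gamma}.$$

*The query.* Let $h_\mu(P)=\pm1$ be the answer given from memory state $\mu$ on query $P$. A Pauli string has expectation zero in $\psi_T$ unless it stabilizes $\psi_T$ up to sign. Therefore
$$\beta=\frac1{N-1}\sum_{\mu,P}h_\mu(P)w^T_\mu(P)\le\frac1{N-1}\sum_\mu\Big(\|v^T_\mu\|_1+\sqrt{N^2-1}\,\|u^T_\mu\|_2\Big).$$
Substituting the two bounds proves the theorem. ∎

**Corollary 1 (Constant-Error Case).** *Let $11\le d<n$ and $T\ge(2n+16)/(d-7)$. An algorithm that succeeds with probability $2/3$ on all streams of $T$ rounds needs*
$$c\ge\tfrac12(n-d)(n-d+1)-1.$$

*Proof.* Otherwise Theorem 1 applies with $k=n-d$ and $K=59$. Then $\gamma=2^{(7-d)/4}\le1/2$ and $\gamma^T\le2^{-n/2-4}$. The bias is below $0.261+0.063<1/3$, a contradiction. ∎

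Taking $d=11$ gives Eq. (2), and taking $d=2n/T+O(1)$ gives the bound for fixed $T$.

The leading term also survives a small bias $\beta\le1/3$. Take $K=59/(3\beta)^2$, $d=11+\lceil2\log\frac1{3\beta}\rceil$ and $T\ge n/2+4+\log\frac1{3\beta}$. Both terms in the proof are then multiplied by at most $3\beta$, so $c\ge n^2/2-O(n\log(1/\beta))$.

### 2. Finite-size Lower Bound for a Single Graph

Following Ref. [7], we bound the number of states that one memory value can serve and then take a union bound. To obtain usable constants, we count by removing one qubit at a time, as Ref. [8] does for exact simulation.

A *test* on $r$ qubits is an operator $O=2^{-r}\sum_Ph(P)P$ with $h(P)\in[-1,1]$. Put $\Phi(\sigma)=2^{(1+\log\sigma)^2/4}$.

**Lemma 4.** *Let $0<\epsilon\le1/2$ and $\sigma\ge1$, and let $O$ be a test with $\operatorname{Tr}O^2\le\sigma$. At most $12\,(4/\epsilon^2)^r\,\Phi(\sigma)$ stabilizer states satisfy $\langle\psi|O|\psi\rangle\ge\epsilon$.*

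*Proof.* Call these states good. We prove the bound by induction on $r$, with 12 replaced by
$$C_r=\prod_{j\le r:\ 2^j\epsilon\ge2}(1-2^{-j}/\epsilon)^{-2}\le\prod_{i\ge1}(1-2^{-i})^{-2}<12.$$
If $2^r\epsilon<2$, the total number of stabilizer states is $\prod_{j\le r}2(2^j+1)\le(4/\epsilon^2)^r$. Assume now that $2^r\epsilon\ge2$.

*Double counting.* Put $\omega_P=2^{-r}h(P)^2$. A good state has $\sum_{P\ne I}h(P)\langle P\rangle\ge2^r\epsilon-1$, with fewer than $2^r$ nonzero terms. By Cauchy–Schwarz, the strings $P\neq I$ with $h(P)\langle P\rangle>0$ have total weight $\sum\omega_P\ge(\epsilon-2^{-r})^2$. Let $G$ be the number of good states, and let $G_P$ count those stabilized by $\operatorname{sign}(h(P))P$. Then
$$G\,(\epsilon-2^{-r})^2\le\sum_{P\ne I}\omega_PG_P. \tag{A5}$$

*Removing a qubit.* Map $\operatorname{sign}(h(P))P$ to $Z$ on the last qubit by a Clifford unitary, and restrict that qubit to $|0\rangle$. This turns $O$ into an operator $O_P$ on $r-1$ qubits. Each of its coefficients is an average of two signed coefficients of $O$, so $O_P$ is a test. The states counted by $G_P$ become good states of $O_P$. Expanding the projector $(I\pm P)/2$ gives
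$$\operatorname{Tr}O_P^2\le\sigma\,\frac{1+\xi_P}4,\qquad\xi_P=\frac{2|\operatorname{Tr}PO^2|+|\operatorname{Tr}POPO|}{\sigma}\in[0,3].$$
By (A1) and (A2),
$$2^{-r}\sum_P(\operatorname{Tr}PO^2)^2=\operatorname{Tr}O^4\le\sigma^2,\qquad 2^{-r}\sum_P(\operatorname{Tr}POPO)^2=2^{-r}\|h\|_4^4\le\sigma.$$
Since $\omega_P\le2^{-r}$, Minkowski's inequality yields the second of the bounds
$$\sum_P\omega_P\le\sigma,\qquad\Big(\sum_P\omega_P\xi_P^2\Big)^{1/2}\le2+\sigma^{-1/2}. \tag{A6}$$

*Closing the induction.* Set $\sigma_P=\sigma$ if $\sigma<4$, and $\sigma_P=\sigma(1+\xi_P)/4$ otherwise. In both cases $\sigma_P\ge\max\{1,\operatorname{Tr}O_P^2\}$. We claim that
$$\sum_P\omega_P\Phi(\sigma_P)\le4\Phi(\sigma). \tag{A7}$$
For $\sigma<4$ this is the first bound in (A6).

For $\sigma\ge4$, put $\theta=\frac12\log\sigma$ and $y_P=(1+\xi_P)/4=2^{-v}$, where $v\in[0,2]$. Then
$$\log\frac{\Phi(\sigma_P)}{\Phi(\sigma)}=-v\theta-\frac{v(2-v)}4\le-v\theta,$$
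so the ratio is at most $y_P^\theta$.

If $4\le\sigma\le16$, then $\theta\ge1$, and convexity in $\xi_P$ gives $y_P^\theta\le1/\sigma+\xi_P/3$. By (A6) and Cauchy–Schwarz,
$$\sum_P\omega_Py_P^\theta\le1+\frac{2\sqrt\sigma+1}3\le4.$$
If $\sigma>16$, then $\theta/2\ge1$, and convexity gives $y_P^{\theta/2}\le\sigma^{-1/2}+\xi_P/3$. By (A6) and Minkowski's inequality,
$$\sum_P\omega_Py_P^\theta\le\Big(1+\frac{2+\sigma^{-1/2}}3\Big)^2\le4.$$
This proves (A7). The induction hypothesis gives $G_P\le C_{r-1}(4/\epsilon^2)^{r-1}\Phi(\sigma_P)$. Inserting this and (A7) into (A5) gives $G\le C_r(4/\epsilon^2)^r\Phi(\sigma)$. ∎

**Theorem 2 (Finite-size Lower Bound).** *Let $0<\beta\le1/2$. An algorithm with bias at least $\beta$ on all single-graph instances with at most $\lfloor n(n-1)/4\rfloor$ edges needs*
$$c\ge\frac{n^2}4-\frac{3n}2-(2n+1)\log\frac1\beta-\log\big(66(2n+1)\big).$$

*Proof.* By complementation, at least half of all labelled graphs satisfy the edge limit. They give at least $2^{n(n+1)/2-1}$ distinct states. Choose one uniformly, choose $a\in\mathbb F_2^n$ uniformly, and query the Pauli string proportional to $X^aZ^{Ba}$. Fix the random string so that the average bias is at least $\beta$.

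Since $a\cdot Ba=0$, at most $(N-1)N/2+1\le N^2/2$ strings can be queried. Let $h_\mu(P)$ be the answer from memory state $\mu$ on these strings, and zero on all others. The corresponding test $O_\mu$ has $\operatorname{Tr}O_\mu^2\le2^{n-1}$. When the graph $f$ leads to memory state $\mu$, the bias averaged over $a$ is $\langle f|O_\mu|f\rangle\le1$.

Apply Lemma 4 to each of the $2^c$ tests, with $\Phi(2^{n-1})=2^{n^2/4}$. This gives
$$\beta\le\epsilon+2^c\,\frac{12\,(4/\epsilon^2)^n\,2^{n^2/4}}{2^{n(n+1)/2-1}}=\epsilon+24\,\epsilon^{-2n}\,2^{c-n^2/4+3n/2}.$$
Take $\epsilon=2n\beta/(2n+1)$. Then $\beta-\epsilon=\beta/(2n+1)$ and $\epsilon^{-2n}\le e\beta^{-2n}$. Since $24e<66$, the theorem follows. ∎

**Corollary 2 (Constant-Error Case).** *Success probability $2/3$ on these instances requires Eq. (3).*

*Proof.* Set $\beta=1/3$ and use $3/2+2\log3<4.67$. ∎

## Appendix B: Success Probability of the Noisy Algorithm

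Propagate the query backwards through the circuit. At every location it is a Pauli operator, and a Pauli fault there flips the output exactly when the two anticommute. If independent faults flip the output with probabilities $q_1,q_2,\ldots\le1/2$, the bias is $\prod_i(1-2q_i)$.

A two-qubit Pauli operator anticommutes with either none or eight of the fifteen nonidentity ones. Thus $q_i\le8p/15$ after each CZ. At each of the $2n$ preparations and readouts, $q_i\le p$. This proves expression (4) for $p\le1/2$. Any further independent Pauli fault of probability $p'\le 1/2$, such as an idling error, multiplies the bias by at least $1-2p'$.

## Appendix C: Fault-tolerant Resource Estimation

Unlike the bounds above, these estimates depend on assumptions about the architecture. Following Ref. [5], one two-gross module has $576+158+34=768$ physical qubits. The architecture measures arbitrary Pauli products on eleven logical qubits per module and reserves the twelfth [12].

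The Clifford gates must be executed, because tracking them in software would consume the classical memory we are trying to save. Up to Pauli operators, each gate is a product of at most three $\pi/4$ Pauli rotations. Each rotation takes three Pauli measurements and one reusable logical ancilla [18]. We apply the Pauli corrections physically. The machine therefore has
$$768\,\lceil(n+1)/11\rceil$$
physical qubits and performs at most nine Pauli measurements per gate.

For $n=164$ this is 15 modules, or 11,520 qubits. Corollary 1 with $d=11$ and $T=86$ gives $153\cdot154/2-1=11{,}780$ bits, on streams with at most $86\cdot164\cdot163<2.3\times10^6$ CZ gates. The other SS rows of Table II follow in the same way from Corollaries 1 and 2.

The noiseless algorithm is exact, so the total logical failure probability may be as large as $1/3$. By a union bound, an error of $10^{-8}$ per Pauli measurement, including the idling of other modules, suffices for $n=164$. An error of $10^{-10}$ suffices for $n=758$. Both are far weaker requirements than the roughly $10^{-17}$ per operation that Ref. [5] asks of the same modules.
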